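\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Barr}{\overline{\mathsf{T}}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\muL}{\mu\mathcal{L}^{\mathsf{T}}_{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\lab}[1]{\mathtt{#1}}
\newcommand{\dir}[1]{\langle #1\rangle}
\newcommand{\blank}{{\sqcup}}

\title{Undecidability of Interpolant Existence\\ for Coalgebraic Fixpoint Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coalgebraic fixpoint logic is known to have uniform interpolation when its lax extension is quasi-functorial. We settle the remaining cases for all finitary set functors that preserve finite sets and inverse images: there it is undecidable whether a given valid implication has an interpolant. In particular, interpolant existence is undecidable for the modal $\mu$-calculus on graphs of outdegree at most three, and it is undecidable whether two regular tree languages can be separated by a formula of the $\mu$-calculus. Finally, we use the same construction to prove that interpolant existence is undecidable for guarded fixpoint logic.
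\end{abstract}

\section{Introduction}

The modal $\mu$-calculus owes much of its model theory to automata. Janin and Walukiewicz \cite{JW} used parity automata to identify it as the bisimulation invariant fragment of monadic second-order logic (MSO), and D'Agostino and Hollenberg \cite{DH} derived uniform interpolation from the closure of these automata under projection. Coalgebra makes it possible to study such phenomena for many types of systems at once. A set functor $\T$ and a relation lifting $L$ determine a modality $\nabla$ in the style of Moss \cite{Moss}, and adding fixpoint operators yields the coalgebraic fixpoint logic $\muL$ \cite{Ve,MSV}.

An \emph{interpolant} for formulas $a$ and $b$ is a formula $\theta$ with $a\vDash\theta$ and $\theta\vDash b$ whose letters occur in both $a$ and $b$. A logic has \emph{Craig interpolation} if every valid implication has an interpolant. It has \emph{uniform interpolation} if, moreover, the interpolant can be chosen to depend only on $a$ and the shared letters. Marti, Seifan and Venema \cite{MSV} proved uniform interpolation for $\muL$ when $L$ is a quasi-functorial lax extension that preserves diagonals. Enqvist and Venema \cite{EV} obtained it for logics with a disjunctive basis. Some hypothesis is needed: Seifan, Schr\"oder and Pattinson \cite{SSP} connect interpolation without fixpoints to the preservation of surjective weak pullbacks, and already basic modal logic loses Craig interpolation on graphs of outdegree at most three \cite{JK}.

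For a logic without Craig interpolation one would still like to find an interpolant whenever there is one. The \emph{interpolant existence problem} asks whether two given formulas have an interpolant. It is decidable for the guarded and the two-variable fragment \cite{JuW}, for description logics with nominals and role inclusions \cite{AJMOW}, and for modal logic on graphs of bounded outdegree \cite{JK}. Jung and Ko{\l}odziejski \cite{JK} also decide whether two formulas of the $\mu$-calculus can be separated by a \emph{fixpoint-free} formula. On the negative side, the problem is undecidable for two-variable logic with two equivalence relations \cite{WZ}, and so are some separation problems for logics with counting \cite{KTWZ}. For the fixpoint logics considered below, where the interpolant may itself contain fixpoints, we know of no earlier answer.

Our main result, Theorem~\ref{main}, is a dichotomy. Let $\T$ be finitary and preserve finite sets and inverse images, and let $L$ be a lax extension that preserves diagonals. Then either $L$ is quasi-functorial, so that $\muL$ has uniform interpolation, or interpolant existence for $\muL$ is undecidable. The second case includes the $\mu$-calculus on graphs of outdegree at most $d$, for each $d\geq 3$, and the graded $\mu$-calculus with grades at most $k$, for each $k\geq2$. It also gives undecidability of separating MSO-definable classes of trees by a bisimulation invariant MSO-sentence. Outside the coalgebraic setting, the construction applies to guarded fixpoint logic (Theorem~\ref{gfp}), whose interpolation properties were studied in \cite{BCV}. Validity is decidable in all these concrete logics.

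The proof has two ingredients.
\begin{itemize}
\item[(i)] If $L$ is not quasi-functorial, a formula can force one successor in a model to be related to two different successors in another model. Repeating this produces a path of length $2^n$ that zigzags between the two models, and we use this path as a tape. Its cells communicate through a letter $p$, provided that the separating formula uses $p$ only positively.
\item[(ii)] Fixpoints enforce this positivity. We bind $p$ by a least fixpoint. If no positive separator exists, we build two states that refer to each other and whose difference is postponed forever.
\end{itemize}
That a positivity requirement can cause undecidability was shown by Kuperberg \cite{Kup} for first-order logic on words, with a different encoding. In (ii) we use two standard tools, bisimulation up to an equivalence and the minimal ideal of a finite semigroup.

\medskip\noindent\textbf{Overview} Section 2 recalls functors and relation liftings, and extracts a finite witness from a failure of quasi-functoriality. Section 3 introduces the logic and our tools for comparing models. Section 4 contains the main technical result, a reduction from the halting problem. In Section 5 we derive the dichotomy and its applications, and Section 6 lists open questions.

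\section{Preliminaries}

\subsection{Set Functors and Coalgebras}

All functors are endofunctors of $\mathsf{Set}$, and as usual we take them to preserve inclusions. A functor $\T$ \emph{preserves finite sets} if $\T X$ is finite for finite $X$. It is \emph{finitary} if each element of $\T X$ lies in $\T X'$ for some finite $X'\subseteq X$. It \emph{preserves inverse images} if for all $f:X\to Y$, $Y'\subseteq Y$ and $\tau\in\T X$,
\[ \T f(\tau)\in \T Y' \quad\text{implies}\quad \tau\in \T(f^{-1}[Y']). \]
A \emph{model} $\bS=(S,\sigma,V)$ consists of a coalgebra $\sigma:S\to\T S$ and a valuation $V$ of the propositional letters.

\subsection{Relation Lifting}

We write $R;R'$ for the composition of relations, $R^\circ$ for the converse, $R[U]$ for the image of a set, and $\Delta$ for the diagonal. Functions are identified with their graphs.

\begin{dfn}
A \emph{lax extension} $L$ of $\T$ assigns to each $R\subseteq X\times Y$ a relation $LR\subseteq\T X\times\T Y$, monotonically in $R$, such that
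\[ L(R^\circ)=(LR)^\circ,\qquad LR;LR'\subseteq L(R;R'),\qquad \T f\subseteq Lf . \]
It \emph{preserves diagonals} if $L\Delta\subseteq\Delta$. It is \emph{quasi-functorial} if always
\[ LR;LR'=L(R;R')\cap(Dom(LR)\times Rng(LR')). \]
The \emph{Barr lifting} of $R$ is $\Barr R=(\T\pi_1)^\circ;\T\pi_2$, where $\pi_1,\pi_2$ are the projections of $R$.
\end{dfn}

\begin{conv}\label{conv}
From now on $\T$ preserves finite sets and inverse images, and $L$ is a lax extension of $\T$ that preserves diagonals.
\end{conv}

Every functor that preserves inverse images has such a lax extension \cite{GHNSW}.

\begin{prop}\label{basic}
The following hold for all functions $f,g$ and relations $R$ of matching types.
\begin{itemize}
\item[(1)] $(\T f(\tau),\T g(\tau'))\in LR$ iff $(\tau,\tau')\in L(f;R;g^\circ)$.
\item[(2)] $Lf=\T f$.
\item[(3)] If $(\tau,\tau')\in LR$, then $\tau\in\T(Dom(R))$.
\item[(4)] $\Barr R\subseteq LR$. Moreover, $L$ is quasi-functorial iff $L=\Barr$.
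\end{itemize}
\end{prop}
\begin{proof}
For (1), compose with $Lf$, $Lg$ and their converses, and use the inclusion $f^\circ;f;R;g^\circ;g\subseteq R$. Item (2) is the case $R=\Delta$, $g=id$.

For (3), let $f$ map $Dom(R)$ to $0$ and all other points to $1$, and let $g$ be constantly $0$. We have $(\tau,\tau)\in L(R;R^\circ)\subseteq L(f;g^\circ)$. Hence $\T f(\tau)=\T g(\tau)\in\T\{0\}$ by (1), and $\tau\in\T(f^{-1}[\{0\}])$.

The inclusion in (4) follows from $R=\pi_1^\circ;\pi_2$. The Barr lifting always satisfies $\Barr(R;R')\subseteq\Barr R;\Barr R'$, as one sees by choosing a midpoint for each pair. So $L=\Barr$ implies that $L$ preserves composition, and is therefore quasi-functorial. Conversely, let $L$ be quasi-functorial and $(\tau,\tau')\in LR$. Set functors preserve surjections, so by (3) $\tau$ and $\tau'$ are in the ranges of $\T\pi_1$ and $\T\pi_2$. Hence $(\tau,\tau')\in L(\pi_1^\circ);L\pi_2=\Barr R$.
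\end{proof}

Applied to inclusion maps, item (1) allows us to restrict $R$ to any subsets $X',Y'$ with $\tau\in\T X'$ and $\tau'\in\T Y'$.

\subsection{Forks}

The next definition describes a situation in which some successor must have two partners, however often the successors are duplicated.

\begin{dfn}
A \emph{fork} for $L$ consists of disjoint finite sets $X$ and $Y$, a relation $R\subseteq X\times Y$, a pair $(t,s)\in LR$ and distinct $y_0,y_1\in Y$ with the following property.
\begin{itemize}
\item[(F)] If $f:D\to X$, $E\subseteq f;R$ and $\tau\in\T D$ satisfy $\T f(\tau)=t$ and $(\tau,s)\in LE$, then some $d\in D$ is $E$-related to both $y_0$ and $y_1$.
\end{itemize}
\end{dfn}

Every fork also has the following property.
\begin{itemize}
\item[(E)] If $E\subseteq\Delta_Y$ and $(s,s)\in LE$, then $(y_0,y_0)$ and $(y_1,y_1)$ belong to $E$.
\end{itemize}
To see this, apply (F) to $f=id_X$, $\tau=t$ and the relation $R;E$.

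\begin{exmp}\label{ex}
Let $\Pw_{\leq d}X$ be the set of subsets of $X$ with at most $d$ elements. This functor is finitary and satisfies Convention~\ref{conv} with the Egli--Milner lifting, which relates two sets if each element of either has a partner in the other. For $d\geq3$ we get a fork by taking
\[ t=X=\{x,x_1,\dots,x_{d-1}\},\qquad s=Y=\{y,y_0,\dots,y_{d-2}\}, \]
and letting $R$ relate $x$ to every $y_i$, and every $x_i$ to $y$. Indeed, a set $\tau$ as in (F) has only one element over $x$, and this element must be the partner of both $y_0$ and $y_1$.
\end{exmp}

\begin{prop}\label{fork}
If $\T$ is finitary and $L$ is not quasi-functorial, then $L$ has a fork.
\end{prop}
\begin{proof}
By Proposition~\ref{basic} there are finite sets $X_0,Y$, a relation $R_0\subseteq X_0\times Y$ and a pair $(t_0,s)\in LR_0\setminus\Barr R_0$. For $X\subseteq X_0\times\Pw Y$, let $\pi:X\to X_0$ be the projection, and let $R_X$ relate $(x,B)$ to the elements of $B$. Call $X$ \emph{adequate} if
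\begin{itemize}
\item[(a)] $B\subseteq R_0[\{x\}]$ for all $(x,B)\in X$;
\item[(b)] $(x,B)\in X$ and $B'\subseteq B$ imply $(x,B')\in X$;
\item[(c)] some $t\in\T X$ satisfies $\T\pi(t)=t_0$ and $(t,s)\in LR_X$.
\end{itemize}
The set of all pairs satisfying (a) is adequate: take the image of $t_0$ under $x\mapsto(x,R_0[\{x\}])$. Choose a minimal adequate $X$ with witness $t$, and put $R=R_X$.

Suppose that $|B|\leq1$ for all $(x,B)\in X$. Then $R$ is a function $g$ on its domain, and Proposition~\ref{basic} gives $t\in\T(Dom(R))$ and $\T g(t)=s$. The image of $t$ under $(\pi,g):Dom(R)\to R_0$ now shows $(t_0,s)\in\Barr R_0$, a contradiction. So we can choose $(x^*,B^*)\in X$ with $|B^*|$ maximal, and distinct $y_0,y_1\in B^*$.

Suppose that $f,E,\tau$ violate (F), and define $f'(d)=(\pi f(d),E[\{d\}])$. By (b), $f'$ maps $D$ into $X$, and it misses $(x^*,B^*)$. The set $X'=X\setminus\{(x^*,B^*)\}$ still satisfies (a) and (b). Since $f';R_{X'}=E$, the element $\T f'(\tau)$ witnesses (c) for $X'$. This contradicts minimality. Finally, we rename elements to make $X$ and $Y$ disjoint.
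\end{proof}

\section{Coalgebraic Fixpoint Logic}

\subsection{Syntax and Semantics}

The formulas of $\muL$ are generated by
\[ a::=p\mid\neg a\mid\textstyle\bigvee A\mid\nabla\alpha\mid\mu p.a, \]
where $A$ is a finite set of formulas, $\alpha\in\T A$ for some such set, and $p$ occurs only positively in the body of $\mu p.a$. The operators $\wedge$ and $\nu$ are abbreviations. The modality is interpreted by letting $z\Vdash\nabla\alpha$ iff $(\sigma(z),\alpha)\in L({\Vdash})$, and the other clauses are standard.

For a finite set $Y$, an element $\tau\in\T Y$ and a family of formulas $(a_y)_{y\in Y}$, we write $\nabla\tau(a_y)_{y\in Y}$ for $\nabla\alpha$, where $\alpha$ is the image of $\tau$ under $y\mapsto a_y$. By Proposition~\ref{basic}(1),
\begin{equation}\label{sem}
z\Vdash\nabla\tau(a_y)_{y\in Y}\quad\text{iff}\quad(\sigma(z),\tau)\in L\{(d,y)\mid d\Vdash a_y\}.
\end{equation}
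Thus $\nabla\tau$ is a monotone predicate lifting. Truth at a state is preserved when a model is embedded in a larger one as a submodel.

\begin{prop}\label{upto}
For each formula $\theta$ there is an equivalence relation $\equiv$ of finite index on pointed models with the following properties.
\begin{itemize}
\item[(1)] Equivalent states agree on $\theta$.
\item[(2)] Let $Z$ be a relation between two models such that all $(z,z')\in Z$ agree on the letters of $\theta$ and satisfy $(\sigma(z),\sigma'(z'))\in L(Z\cup{\equiv})$. Then $Z\subseteq{\equiv}$.
\end{itemize}
\end{prop}
\begin{proof}
Write $\theta$ in negation normal form, using the liftings $\nabla\tau$ and their duals. Let $\Phi$ be its finite Fischer--Ladner closure, and let $\equiv$ be agreement on $\Phi$.

We use the evaluation game \cite{CKP}, in which $\exists$ wins from $(a,z)$, for $a\in\Phi$, iff $z\Vdash a$. At a position $(\heartsuit(a_1,\dots,a_n),z)$ she chooses sets $U_i$ with $\sigma(z)\in\heartsuit(U_1,\dots,U_n)$, and $\forall$ moves to some $(a_i,d)$ with $d\in U_i$. The other moves do not change the state. The winner of an infinite match depends only on the tail of its sequence of formulas.

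Observe that $(\tau,\tau')\in LE$ and $\tau\in\heartsuit(U_1,\dots,U_n)$ imply $\tau'\in\heartsuit(E[U_1],\dots,E[U_n])$. For a lifting of the form (\ref{sem}) this follows by composing relations, and for its dual by contraposition.

Now let $(z,z')\in Z$ and $z\Vdash a\in\Phi$, and put $E=Z\cup{\equiv}$. From $(a,z')$, player $\exists$ copies a winning strategy for $(a,z)$, playing $E[U_i]$ in place of $U_i$. Each answer $d'$ of $\forall$ is $E$-related to a possible answer $d$ in the shadow match. If $d\equiv d'$, the new position is winning and she switches to a winning strategy for it. Otherwise $(d,d')\in Z$ and she continues to copy. She wins in either case, so $z'\Vdash a$. The converse is symmetric.
\end{proof}

We refer to the classes of $\equiv$ as \emph{types}.

\subsection{Directions and Walks}

Fix a fork. We use $s$ to simulate binary branching. Choose a finite set of \emph{visible} letters, and represent the \emph{labels}
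\[ \lab{one},\quad\lab{zero},\quad\lab{and},\quad\lab{or},\quad\lab{plain},\quad\lab{d}_y\ \ (y\in Y) \]
by distinct conjunctions of literals, each mentioning every visible letter. Let $\bigcirc a=\nabla s(a)_{y\in Y}$. For $j\in\{0,1\}$ define
\[ \dir{j}a=\nabla s(b_y)_{y\in Y},\qquad\text{where } b_{y_j}=\lab{d}_{y_j}\wedge\bigcirc a\text{ and } b_y=\lab{d}_y\text{ for }y\neq y_j. \]

\begin{dfn}
A state $z$ is a \emph{node over} $(z_0,z_1)$ if $\sigma(z)=\T e(s)$ for a map $e:Y\to S$ of the following kind. Each \emph{intermediate state} $e(y)$ has label $\lab{d}_y$, and $\sigma(e(y))$ is the image of $s$ under the constant map with value $z_1$ if $y=y_1$, and with value $z_0$ otherwise.
\end{dfn}

A node with a given label can be added over any two states. If $z$ is a node over $(z_0,z_1)$ and $z_j\Vdash a$, then $z\Vdash\dir{j}a$. When $\theta$ contains only visible letters, Proposition~\ref{upto} shows that the type of a node is determined by its label and the types of $z_0$ and $z_1$.

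Next we consider what the formulas $\dir{j}a$ enforce in arbitrary models. Fix a letter $p$ that is not visible.

\begin{dfn}
An \emph{$N$-simulation} between models $\bS$ and $\bS'$ is a sequence of relations $Z_0,\dots,Z_N\subseteq S\times S'$ such that
\begin{itemize}
\item[(S1)] states related by some $Z_m$ agree on the visible letters and do not both satisfy $p$;
\item[(S2)] $(z,z')\in Z_{m+1}$ implies $(\sigma(z),\sigma'(z'))\in LZ_m$.
\end{itemize}
A \emph{$Z_m$-walk} is a sequence $z_0,\dots,z_h$ with $h\geq1$, $z_i\in S$ for even $i$ and $z_i\in S'$ for odd $i$, in which consecutive states are related by $Z_m$ or its converse.
\end{dfn}

When discussing walks we write $\sigma$ for both coalgebra maps.

\begin{lem}\label{compose}
Let $z_0,\dots,z_h$ be a $Z_{m+1}$-walk with $z_i\Vdash\nabla\tau_i(a_{i,y})_{y\in Y_i}$, where for each $i$ the formulas $a_{i,y}$ are mutually exclusive. Let $D_i$ be the set of states in the model of $z_i$ that satisfy one of them, and let $f_i:D_i\to Y_i$ record which one. Let $W$ be the set of endpoint pairs $(d_0,d_h)$ of $Z_m$-walks $d_0,\dots,d_h$ with all $d_i\in D_i$. Then
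\[ \sigma(z_i)\in\T D_i,\qquad \T f_i(\sigma(z_i))=\tau_i,\qquad(\sigma(z_0),\sigma(z_h))\in LW. \]
\end{lem}
\begin{proof}
The first two statements follow from (\ref{sem}) and Proposition~\ref{basic}(3) and (2). For the third, restrict the relation in (S2) to $D_i\times D_{i+1}$ for each $i$, and compose.
\end{proof}

\begin{lem}\label{lift}
If $z_0,\dots,z_h$ is a $Z_{m+2}$-walk with $z_i\Vdash\dir{j}a_i$ for all $i$, then there is a $Z_m$-walk $z_0',\dots,z_h'$ with $z_i'\Vdash a_i$ for all $i$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{compose} to the given walk. Labels are constant along walks, so $E=f_0^\circ;W;f_h$ is contained in $\Delta_Y$. Since $(s,s)\in LE$, property (E) gives a $Z_{m+1}$-walk whose $i$-th state satisfies $\bigcirc a_i$.

Now $\bigcirc a_i$ is $\nabla s_1(a_i)$, where $s_1$ is the image of $s$ under the map from $Y$ to a singleton. Apply Lemma~\ref{compose} again. If the resulting $W$ were empty, we would have $(s_1,s_1)\in L\emptyset$. Then $(s,s)\in L\emptyset$ by Proposition~\ref{basic}(1), contrary to (E).
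\end{proof}

\section{Interpolants Encode the Halting Problem}\label{tech}

A \emph{cellular automaton} $\mathcal C$ consists of a finite alphabet $\Gamma$, three distinct symbols $\blank,\gamma_I,\gamma_H\in\Gamma$, and a rule $\delta:\Gamma^3\to\Gamma$ with $\delta(\blank,\blank,\blank)=\blank$. Its configurations $C_n$ are defined as follows. We have $C_0(0)=\gamma_I$, and $C_0$ is blank elsewhere. Negative positions are always blank. For $i\geq0$,
\[ C_{n+1}(i)=\delta(C_n(i-1),C_n(i),C_n(i+1)). \]
Note that $C_n(i)=\blank$ for $i>n$. We say that $\mathcal C$ \emph{halts} if $\gamma_H$ occurs in some $C_n$. Halting is undecidable, by the usual simulation of Turing machines.

\begin{thm}\label{red}
Suppose that $L$ has a fork. From a cellular automaton $\mathcal C$ one can compute formulas $\varphi$ and $\psi$, whose common letters are the visible ones, such that:
\begin{itemize}
\item[(1)] $\varphi\vDash\neg\psi$.
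\item[(2)] If $\mathcal C$ halts, this implication has an interpolant $\mu p.c$ with $c$ fixpoint-free.
\item[(3)] If $\mathcal C$ does not halt, then for every formula $\theta$ in the visible letters there is a countable model with states $u\Vdash\varphi$ and $v\Vdash\psi$ that agree on $\theta$.
\end{itemize}
\end{thm}

The only modalities in $\varphi$ and $\psi$ are $\nabla s$ and $\nabla t$, so the statement needs no effectiveness assumption on $\T$. The proof occupies the rest of this section.

\subsection{The Formulas}

At time $n$ the tape will have positions $0,\dots,2^n$. The next tape consists of this tape followed by its mirror image, the two copies sharing the position $2^n$. The \emph{place} of position $i$ at time $n$ is the tuple
\[ \pi(n,i)=(i\bmod4,\ [i=0],\ [i=2^n],\ [n=0]), \]
where brackets denote truth values. We call its first entry the \emph{residue}, and we call it a \emph{bottom} place if $i=0$ and a \emph{top} place if $i=2^n$. There are finitely many places. The places
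\[ \pi^0=\pi(n+1,i)\qquad\text{and}\qquad\pi^1=\pi(n+1,2^{n+1}-i) \]
depend only on $\pi=\pi(n,i)$, and their residues have the parity of $i$.

\begin{dfn}
A \emph{cell} is a tuple $q=(\pi,\kappa,\gamma_-,\gamma,\gamma_+)$ consisting of a place $\pi$, a \emph{kind} $\kappa\in X\cup Y$, a \emph{symbol} $\gamma\in\Gamma\setminus\{\gamma_H\}$, and guesses $\gamma_-,\gamma_+\in\Gamma$ for the neighbouring symbols. We require $\gamma_-=\blank$ if $\pi$ is a bottom place, and $\gamma_+=\blank$ if it is a top place. The \emph{parity} of $q$ is that of its residue.

Kinds $\kappa,\kappa'$ \emph{match} if $\kappa=\kappa'\in Y$ or $(\kappa,\kappa')\in R\cup R^\circ$. Two cells of different parity can be named $q,q'$ in exactly one way so that the residue of $q'$ is that of $q$ plus one, modulo $4$. They are \emph{compatible} if their kinds match, $\gamma_+=\gamma'$ and $\gamma=\gamma'_-$.
\end{dfn}

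For a cell $q$ as above and a kind $\kappa'$, let $Succ(q,\kappa')$ be the set of cells of kind $\kappa'$ that have
\begin{itemize}
\item place $\pi^1$ and symbol $\blank$, if $\kappa'=y_1$;
\item place $\pi^0$ and symbol $\delta(\gamma_-,\gamma,\gamma_+)$, otherwise.
\end{itemize}
Take a fresh letter $r_q$ for each cell $q$. Let $\rho_q$ say that $r_q$ is true and that the letters of all other cells of the same parity are false. Number the incompatible pairs of an even and an odd cell as $1,\dots,k$. Define
\begin{align*}
test_q(p)&=\bigwedge\{\dir1^l\dir0p\mid q\text{ belongs to the $l$-th pair}\},\\
next_{q,\kappa}(w)&=w\wedge\bigvee\{\rho_{q'}\mid q'\in Succ(q,\kappa)\},\\
step_q(w)&=\begin{cases}\nabla t(next_{q,x}(w))_{x\in X}&\text{if $q$ has a top place,}\\ \nabla s(next_{q,y}(w))_{y\in Y}&\text{otherwise,}\end{cases}\\
B_\varepsilon(p)&=\nu w.\bigvee\{\rho_q\wedge test_q(p)\wedge\dir0step_q(w)\mid q\text{ has parity }\varepsilon\}.
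\end{align*}
The two initial cells are
\[ q_0=(\pi(0,0),y_0,\blank,\gamma_I,\blank),\qquad q_1=(\pi(0,1),y_0,\gamma_I,\blank,\blank). \]
We put $\varphi=\mu p.F_0(p)$ and $\psi=\mu p.F_1(p)$, where
\begin{align*}
F_0(p)={}&\lab{one}\vee(\lab{and}\wedge\dir0p\wedge\dir1p)\vee(\lab{or}\wedge(\dir0p\vee\dir1p))\\
&\vee(\lab{plain}\wedge\rho_{q_0}\wedge B_0(p)),\\
F_1(p)={}&\lab{zero}\vee(\lab{or}\wedge\dir0p\wedge\dir1p)\vee(\lab{and}\wedge(\dir0p\vee\dir1p))\\
&\vee(\lab{plain}\wedge\rho_{q_1}\wedge B_1(p)).
\end{align*}
The letters of even cells occur only in $\varphi$, and those of odd cells only in $\psi$.

A state \emph{carries} a cell $q$ of parity $\varepsilon$ if it satisfies $\rho_q\wedge B_\varepsilon(p)$. It then satisfies $test_q(p)$ and $\dir0step_q(B_\varepsilon(p))$. An \emph{$n$-line} is a walk $z_0,\dots,z_{2^n}$ in which each $z_i$ carries a cell with place $\pi(n,i)$ and symbol $C_n(i)$.

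\subsection{Constructing an Interpolant}

\begin{lem}\label{line}
Let $N=3n+2k+2$, and let $Z_0,\dots,Z_N$ be an $N$-simulation. If $(z,z')\in Z_N$, $z\Vdash F_0(p)$ and $z'\Vdash F_1(p)$, then some $Z_{2k+2}$-walk is an $n$-line.
\end{lem}
\begin{proof}
The states $z$ and $z'$ have the same label, which can be neither $\lab{one}$ nor $\lab{zero}$. If it were $\lab{and}$ or $\lab{or}$, both would satisfy $\dir jp$ for some $j$, and Lemma~\ref{lift} would contradict (S1). So they carry $q_0$ and $q_1$, and form a $0$-line.

Next, let $m\geq 2k+2$, and suppose that two $Z_m$-related states carry an even and an odd cell, respectively. Then these cells are compatible. For if they formed the $l$-th pair, both states would satisfy $\dir1^l\dir0p$, and $l+1$ applications of Lemma~\ref{lift} would contradict (S1).

It remains to turn an $n$-line $z_0,\dots,z_h$ for $Z_{m+3}$, where $h=2^n$ and $m\geq2k+2$, into an $(n+1)$-line for $Z_m$. Let $q^i$ be the cell of $z_i$. By compatibility and the conditions on bottom and top places, the guesses of $q^i$ are $C_n(i-1)$ and $C_n(i+1)$.

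Lemma~\ref{lift} gives a $Z_{m+1}$-walk $w_0,\dots,w_h$ with $w_i\Vdash step_{q^i}(B_{i\bmod2}(p))$. Apply Lemma~\ref{compose} to it, obtaining $D_i$, $f_i$ and $W$. Each $d\in D_i$ carries a cell in $Succ(q^i,f_i(d))$. The map $f_i$ takes values in $Y$ for $i<h$, and in $X$ for $i=h$. On a $Z_m$-walk $d_0,\dots,d_h$ with $d_i\in D_i$, consecutive kinds match. Hence
\[ f_0(d_0)=\dots=f_{h-1}(d_{h-1})\qquad\text{and}\qquad(f_h(d_h),f_0(d_0))\in R. \]
So the relation $E=W^\circ;f_0$ is contained in $f_h;R$. We also have $\T f_h(\sigma(w_h))=t$ and $(\sigma(w_h),s)\in LE$.

By (F) there are two such walks, $d_0,\dots,d_h$ and $d_0',\dots,d_h'$, with $d_h=d_h'$, $f_0(d_0)=y_0$ and $f_0(d'_0)=y_1$. Consider the $Z_m$-walk
\[ d_0,\dots,d_{h-1},d_h,d'_{h-1},\dots,d'_0. \]
For $i\leq h$, the cell of $d_i$ has place $\pi(n+1,i)$ and symbol $C_{n+1}(i)$. For $i<h$, the cell of $d_i'$ has place $\pi(n+1,2h-i)$ and symbol $\blank$. This symbol is $C_{n+1}(2h-i)$, because $2h-i>h\geq n+1$. So the walk is an $(n+1)$-line.
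\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}(1)]
Take any model, and interpret $p$ by $\neg\psi$ in one copy of it and by $\psi$ in another. The constant sequence $\Delta,\Delta,\dots$ is an $N$-simulation between the copies, for every $N$. If a state satisfied both $F_0(\neg\psi)$ and $F_1(\psi)$, Lemma~\ref{line} would give a $1$-line with $z_0=z_2$. But one state cannot carry two different even cells. Hence $F_0(\neg\psi)\vDash\neg F_1(\psi)$. As $F_1(\psi)$ is equivalent to $\psi$, fixpoint induction gives $\varphi\vDash\neg\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}(2)]
Suppose that $\gamma_H$ occurs in $C_n$, and put $N=3n+2k+2$. No cell has symbol $\gamma_H$, so there are no $n$-lines.

For a state $z$ of any model, let $\chi_0(z)$ be the conjunction of the visible literals true at $z$, together with $p$ if $z\Vdash p$. Define
\[ \chi_{m+1}(z)=\chi_0(z)\wedge\nabla(\T\chi_m(\sigma(z))). \]
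By induction, $z\Vdash\chi_m(z)$, the letter $p$ is positive in $\chi_m(z)$, and there are only finitely many such formulas for each $m$, since $\T$ preserves finite sets. Let $c(p)$ be the disjunction of the formulas $\chi_N(z)$, taken over all models and all states $z\Vdash F_0(p)$. Then $F_0(p)\vDash c(p)$, and so $\varphi\vDash\mu p.c$.

Given two models, let $Z_m$ relate $z$ to $z'$ if $z'$ satisfies $\chi_m(z)$ with $\neg p$ substituted for $p$. By Proposition~\ref{basic}(1) this is an $N$-simulation. Lemma~\ref{line} therefore shows that $c(\neg p)\wedge F_1(p)$ is unsatisfiable. Substituting $\psi$ for $p$ we get $c(\neg\psi)\vDash\neg\psi$, and hence $\mu p.c\vDash\neg\psi$.
\end{proof}

\subsection{Excluding All Interpolants}

Fix a formula $\theta$ in the visible letters, and let $\equiv$ be given by Proposition~\ref{upto}. Let $\mathcal U$ and $\mathcal V$ be the classes of countable pointed models of $\varphi$ and of $\psi$, respectively. Fix $\mathbf1\in\mathcal U$ and $\mathbf0\in\mathcal V$, each a single state, with labels $\lab{one}$ and $\lab{zero}$.

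A \emph{term} is a finite tree of $\lab{and}$-nodes and $\lab{or}$-nodes whose leaves are countable pointed models or one variable. For a term $K$ and a state $z$, we write $K(z)$ for the root of a copy of $K$ in which all variable leaves are $z$. The type of $K(z)$ depends only on $K$ and the type of $z$.

\begin{lem}\label{normal}
There is a term $K$ such that $K(\mathbf1)\in\mathcal U$, $K(\mathbf0)\in\mathcal V$, and
\[ K(z)\equiv K(\mathbf1)\text{ for all }z\in\mathcal U,\qquad K(z)\equiv K(\mathbf0)\text{ for all }z\in\mathcal V. \]
\end{lem}
\begin{proof}
For $a\in\mathcal U$, let $\lambda_a$ be the map on types that sends the type of $z$ to the type of an $\lab{and}$-node over $(a,z)$. These maps generate a finite semigroup $G$. Choose an idempotent $e=\lambda_{a_1}\cdots\lambda_{a_r}$ in its minimal ideal. Then $eGe$ is a group with identity $e$. If $g$ is its order, we have $(e\lambda_ae)^g=e$ for every $a\in\mathcal U$.

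Let $A(z)$ be the right-nested conjunction of the list
\[ (a_1,\dots,a_r,z,a_1,\dots,a_r)^g,\ \mathbf1 , \]
where the exponent denotes repetition. If $z\in\mathcal U$, then $A(z)\in\mathcal U$, and its type is obtained by applying $e$ to the type of $\mathbf1$. So this type does not depend on $z$. If $z\in\mathcal V$, then $A(z)\in\mathcal V$, since an $\lab{and}$-node satisfies $\psi$ as soon as one of its two arguments does.

Dually, there is a term $O$ of $\lab{or}$-nodes that maps $\mathcal U$ into $\mathcal U$ and $\mathcal V$ into $\mathcal V$, and whose type is constant on $\mathcal V$. The term $K(z)=O(A(z))$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}(3)]
Assume that $\mathcal C$ does not halt. We define a countable model $\mathbb M$. For all $n$, $0\leq i\leq2^n$ and $\kappa\in X\cup Y$, it has a state $z=(n,i,\kappa)$, with which we associate the cell
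\[ q(z)=(\pi(n,i),\kappa,C_n(i-1),C_n(i),C_n(i+1)). \]
Of the letters $r_q$, exactly $r_{q(z)}$ holds at $z$. Put $u=(0,0,y_0)$ and $v=(0,1,y_0)$. The model also contains $K(\mathbf1)$, $K(\mathbf0)$, $K(u)$ and $K(v)$, and the following states, all labelled $\lab{plain}$.

Each $z=(n,i,\kappa)$ is a $\lab{plain}$-node over $(z^+,z^1)$. If $i=2^n$, then $\sigma(z^+)$ is the image of $t$ under $x\mapsto(n+1,i,x)$. Otherwise it is the image of $s$ under
\[ y\mapsto(n+1,i,y)\ \text{ for }y\neq y_1,\qquad y_1\mapsto(n+1,2^{n+1}-i,y_1). \]
For $1\leq l\leq k$, the state $z^l$ is a node over $(o_l(z),z^{l+1})$, where $z^{k+1}$ stands for $\mathbf1$ and $o_l(z)$ is given by this table:
\[
\begin{array}{l|cc}
&i\text{ even}&i\text{ odd}\\\hline
q(z)\text{ belongs to the $l$-th pair}&K(\mathbf1)&K(\mathbf0)\\
\text{otherwise}&K(v)&K(u)
\end{array}
\]

\medskip\noindent\textbf{Claim (1).} $u\Vdash\varphi$ and $v\Vdash\psi$.

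\smallskip\noindent\emph{Proof of Claim (1).} Let $z=(n,i,\kappa)$ with $i$ even. It satisfies $test_{q(z)}(\varphi)$, because $K(\mathbf1)\Vdash\varphi$. Each successor $(n+1,i',\kappa')$ used in $\sigma(z^+)$ has $i'$ even, and its cell lies in $Succ(q(z),\kappa')$. So the states with even $i$ form a post-fixed point for $B_0(\varphi)$. Since $q(u)=q_0$, we get $u\Vdash F_0(\varphi)$. The argument for $v$ is the same, with odd $i$.

\medskip
By Claim (1) and Lemma~\ref{normal},
\begin{equation}\label{key}
K(u)\equiv K(\mathbf1)\qquad\text{and}\qquad K(v)\equiv K(\mathbf0).
\end{equation}

\noindent\textbf{Claim (2).} $u\equiv v$.

\smallskip\noindent\emph{Proof of Claim (2).} Let $Z$ be the least symmetric relation on $\mathbb M$ that contains
\begin{itemize}
\item[(a)] all pairs $z=(n,i,\kappa)$, $z'=(n,i+1,\kappa')$ with matching kinds;
\item[(b)] for each pair in (a), the pairs $(z^+,z'^+)$ and $(z^l,z'^l)$ for $1\leq l\leq k$;
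\item[(c)] the pairs of corresponding nodes of the term $K$ in $K(u)$ and $K(v)$;
\item[(d)] the pairs of corresponding intermediate states of all these nodes.
\end{itemize}
We check the hypothesis of Proposition~\ref{upto}(2). Related states have equal labels. For a pair of nodes and their intermediate states, it suffices that corresponding arguments are related by $Z\cup{\equiv}$. For (a) this holds by (b). For (c), corresponding arguments are again a pair in (c), or copies of the same constant, or the pair $(u,v)$, which is in (a).

For $(z^l,z'^l)$ it remains to compare $o_l(z)$ with $o_l(z')$. The cells $q(z)$ and $q(z')$ are compatible, so they do not both belong to the $l$-th pair. Listing the even side first, the possibilities are
\[ (K(\mathbf1),K(u)),\qquad(K(v),K(\mathbf0)),\qquad(K(v),K(u)). \]
The first two pairs are equivalent by (\ref{key}), and the third is in $Z$.

Finally, consider $(z^+,z'^+)$. If $i+1<2^n$, both structures are images of $s$, and the two successors assigned to each $y\in Y$ have adjacent positions and the same kind. If $i+1=2^n$, they are images of $s$ and $t$. For each $(x,y)\in R$, the successor assigned to $x$ has position $2^n$, the one assigned to $y$ has position $2^n\pm1$, and their kinds match. Since $(s,s)\in L\Delta$ and $(t,s)\in LR$, we get $(\sigma(z^+),\sigma(z'^+))\in LZ$ in both cases.

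Thus $Z\subseteq{\equiv}$, which proves Claim (2). In particular $u$ and $v$ agree on $\theta$, and the proof of Theorem~\ref{red} is complete.
\end{proof}

\section{Interpolant Existence for $\muL$}

\subsection{The Dichotomy}

For the positive case we quote the theorem of Marti, Seifan and Venema \cite{MSV}: for a functor that preserves finite sets and a quasi-functorial lax extension $L$ that preserves diagonals, $\muL$ has uniform interpolation.

\begin{thm}[\textbf{Dichotomy}]\label{main}
Let $\T$ be a finitary functor that preserves finite sets and inverse images, and let $L$ be a lax extension of $\T$ that preserves diagonals.
\begin{itemize}
\item[(1)] If $L$ is quasi-functorial, then $\muL$ has uniform interpolation.
\item[(2)] Otherwise it is undecidable whether a given valid implication of $\muL$ has an interpolant.
\end{itemize}
\end{thm}
\begin{proof}
Item (1) is the quoted theorem. For (2), Proposition~\ref{fork} provides a fork. By Theorem~\ref{red}, the valid implication $\varphi\vDash\neg\psi$ has an interpolant iff $\mathcal C$ halts.
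\end{proof}

By Theorem~\ref{red}(2), the problem stays undecidable if the interpolant is required to be alternation-free, or to contain only one fixpoint operator.

The dichotomy does not depend on using $\nabla$ as the modality. A set $\Lambda$ of predicate liftings is \emph{separating} if any two distinct elements of any $\T X$ are distinguished by some set $\lambda(U_1,\dots,U_n)$ with $\lambda\in\Lambda$.

\begin{cor}\label{liftings}
Let $\T$ be as in Theorem~\ref{main}, and let $\Lambda$ be a separating set of finitary monotone predicate liftings, closed under duals. Then the coalgebraic $\mu$-calculus over $\Lambda$ has uniform interpolation, or its interpolant existence problem is undecidable. The latter holds whenever $\Barr$ is not a lax extension.
\end{cor}
\begin{proof}
Let $(\tau,\tau')\in LR$ mean that $\tau\in\lambda(U_1,\dots,U_n)$ always implies $\tau'\in\lambda(R[U_1],\dots,R[U_n])$. This is a lax extension that preserves diagonals \cite{MV}. It suffices to translate the modalities into each other positively.

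The formula $\nabla\tau(a_y)_{y\in Y}$ is equivalent to the conjunction of all formulas $\lambda(\bigvee_{y\in U_1}a_y,\dots,\bigvee_{y\in U_n}a_y)$ with $\tau\in\lambda(U_1,\dots,U_n)$. By naturality each conjunct corresponds to a subset of the finite set $\T\Pw Y$, so finitely many conjuncts suffice. Conversely, $\lambda(a_1,\dots,a_n)$ is equivalent to the finite disjunction of the formulas $\nabla\tau(\bigwedge_{i\in B}a_i)_{B\subseteq\{1,\dots,n\}}$ for $\tau\in\lambda(U_1,\dots,U_n)$, where now $U_i=\{B\mid i\in B\}$. The reduction of Theorem~\ref{red} only needs the translations of $\nabla s$ and $\nabla t$.
\end{proof}

\begin{cor}\label{apps}
The following problems are undecidable.
\begin{itemize}
\item[(1)] Interpolant existence for the modal $\mu$-calculus over Kripke models of outdegree at most $d$, for each $d\geq3$.
\item[(2)] Interpolant existence, over finitely branching Kripke models, for the $\mu$-calculus with the modalities ``at least $j$ successors'' for $j\leq k$, for each $k\geq2$.
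\item[(3)] Given two disjoint MSO-definable classes of unordered trees of outdegree at most $3$, whether some formula of the modal $\mu$-calculus holds on the first and fails on the second.
\end{itemize}
\end{cor}
\begin{proof}
For (1), use the fork of Example~\ref{ex}. The corresponding logic is the ordinary $\mu$-calculus: $\nabla\alpha$ is equivalent to $\Box\bigvee\alpha\wedge\bigwedge_{a\in\alpha}\Diamond a$, and $\Diamond a$ to $\nabla\{a,\top\}$.

For (2), let $\T X$ consist of the finitely supported maps from $X$ to $\{0,\dots,k\}$, with addition truncated at $k$. Finitely branching Kripke models are $\T$-models, and every $\T$-model is a quotient of one of them. The graded modalities and their duals are separating. The weight vectors $(1,k-1)$ and $(k,k)$ have the same truncated sum, so every lax extension relates them along the full relation between two-element sets. They are not the row and column sums of one matrix, so $\Barr$ does not relate them. Now apply Corollary~\ref{liftings}.

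For (3), take $\varphi$ and $\psi$ for $d=3$. Consider the trees of outdegree at most $3$ over the visible letters that can be expanded to a model of $\varphi$, and those that can be expanded to a model of $\psi$. Both classes are effectively MSO-definable, and they are disjoint. By unravelling, their separators are exactly the interpolants for $\varphi\vDash\neg\psi$.
\end{proof}

By \cite{JW}, item (3) also says that separability by a bisimulation invariant MSO-sentence is undecidable. In (1) and (2) validity is decidable \cite{KSV}, so no computable function of the input bounds the size of a smallest interpolant.

\subsection{Guarded Fixpoint Logic}

In guarded fixpoint logic \cite{GW}, an interpolant may use equality and the relation symbols common to the two formulas. Without fixpoints, interpolant existence is decidable \cite{JuW}.

\begin{thm}\label{gfp}
Interpolant existence is undecidable for guarded fixpoint logic, already for valid implications between formulas with one free variable whose common symbols are unary or binary.
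\end{thm}
\begin{proof}
We first adapt Theorem~\ref{red} to the bimodal $\mu$-calculus, then translate it, and finally show that guarded interpolants are no stronger on our instances.

\medskip\noindent\emph{Step 1.} Let $\T=\Pw\times\Pw$, with the Egli--Milner lifting in both components. Convention~\ref{conv} holds, and $\muL$ is the bimodal $\mu$-calculus. Put
\[ X=\{*\},\quad Y=\{y_0,y_1\},\quad R=X\times Y,\quad t=(X,X),\quad s=(\{y_0\},\{y_1\}). \]
Then $(t,s)\in LR$, and (E) holds. Property (F) holds for all $\tau=(D_0,D_1)$ with $D_0\cap D_1\neq\emptyset$, since any element of the intersection is $E$-related to both $y_0$ and $y_1$.

Let $J$ be a new atomic formula, true at a state iff its two sets of successors intersect. Add $J$ as a conjunct to $step_q$ for every cell $q$ with a top place, and call the resulting formulas $\varphi_J$ and $\psi_J$. Apart from deriving (E), we used (F) only in Lemma~\ref{line}, at a state satisfying $step_q$ for such a cell. In $\mathbb M$, all states $z^+$ with $i=2^n$ satisfy $J$. So the proof of Theorem~\ref{red} applies unchanged to $\varphi_J$ and $\psi_J$, with $c$ and $\theta$ free of $J$.

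We may assume that the model in item (3) has no loops. Indeed, taking two copies and letting every edge switch between them preserves all these formulas.

\medskip\noindent\emph{Step 2.} Let $\Sigma$ consist of the visible letters, as unary symbols, and binary symbols $R_0,R_1,R_2$. Translate bimodal formulas in the standard way, reading the two accessibility relations as $R_0;R_2$ and $R_1;R_2$. In $\varphi_J$, translate $J$ as
\[ \exists e_0e_1z\,\big(H(x,e_0,e_1,z)\wedge R_0(x,e_0)\wedge R_2(e_0,z)\wedge R_1(x,e_1)\wedge R_2(e_1,z)\big), \]
with a fresh symbol $H$. Do the same in $\psi_J$ with another fresh symbol $H'$. We obtain guarded fixpoint formulas $\varphi^g(x)$ and $\psi^g(x)$ with common signature $\Sigma$.

The displayed formula implies $J$, and is equivalent to it if $H$ is the full relation. Since $J$ occurs only positively, $\varphi^g\vDash\neg\psi^g$. For the same reason, if $\mathcal C$ halts then the translation of $\mu p.c$ is an interpolant.

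\medskip\noindent\emph{Step 3.} A guarded formula can also move backwards and quantify globally. We neutralize this by giving each element every possible past.

For a countable bimodal model $\bS$ without loops, define a $\Sigma$-structure $\bS^\sharp$ as follows. First subdivide each $j$-edge into an $R_j$-edge followed by an $R_2$-edge. Then repeat the following operation $\omega$ times. For each element $z$, each $R_i$, and each isomorphism type of countable $\Sigma$-trees, add a fresh tree of that type and an $R_i$-edge from its root to $z$. Here the edges of a tree point away from the root, and each has one label.

No new edge leaves an old element. Hence, if we keep the letters $r_q$ and let $H$ and $H'$ be full, the states satisfying $\varphi_J$ or $\psi_J$ in $\bS$ satisfy $\varphi^g$ or $\psi^g$, respectively, in $\bS^\sharp$.

\medskip\noindent\textbf{Claim.} For each guarded fixpoint formula $\theta(x)$ over $\Sigma$ there is a bimodal $\mu$-formula $\theta^\flat$ in the visible letters such that, for all such $\bS$ and all $z\in S$, $\bS^\sharp\vDash\theta(z)$ iff $z\Vdash\theta^\flat$.

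\smallskip\noindent\emph{Proof of the Claim.} Let $\sim$ be ordinary forward bisimilarity over $\Sigma$ between $\bS^\sharp$ and $\bS'^\sharp$. Every element reaches only countably many elements along forward edges, so it is bisimilar to the root of a countable tree.

The relation $\sim$ also satisfies the backward conditions. Suppose that $z\sim z'$ and $R_i(d,z)$, and take a countable tree bisimilar to $d$. A copy of it is attached to $z'$ by an $R_i$-edge. Its root is still bisimilar to $d$, since the additional successor $z'$ is bisimilar to $z$. Moreover $\sim$ is total on both sides, because every countable tree occurs as a proper subtree of an attached tree.

Neither structure has loops, and any two elements are joined by at most one edge. Hence the maps between $\sim$-related elements, and between equally labelled edges with $\sim$-related endpoints, form a guarded bisimulation. Guarded fixpoint logic is invariant under these \cite{GW}. So the truth of $\theta(z)$ in $\bS^\sharp$ depends only on the bisimulation class of $(\bS,z)$ over the visible letters.

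Now let $\bS$ be a tree. Then $\bS^\sharp$ arises by replacing each node with one of finitely many fixed structures, depending on its letters and its incoming edge, and joining these along the tree. The formula $\theta$ is expressible in MSO with quantification over sets of edges \cite{GHO}. The composition theorem for generalized sums \cite{Sh} states that an MSO-property of such a sum is an MSO-property of the index structure, coloured by the bounded-rank theories of the summands. So the truth of $\theta$ at the root is expressed by an MSO-sentence $\xi$ about $\bS$.

By \cite{JW} there is a $\mu$-formula $\theta^\flat$ that holds at a state iff $\xi$ holds in its $\omega$-expansion. For countable $\bS$, this expansion is a countable tree bisimilar to the state. Together with the invariance above, this proves the Claim.

\medskip
If $\mathcal C$ does not halt and $\theta$ is any formula over $\Sigma$, apply Step 1 to $\theta^\flat$. We get elements of some $\bS^\sharp$ that satisfy $\varphi^g$ and $\psi^g$, respectively, and agree on $\theta$. So $\theta$ is not an interpolant. Thus $\varphi^g\vDash\neg\psi^g$ has an interpolant iff $\mathcal C$ halts.
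\end{proof}

\section{Conclusions}

For the functors of Theorem~\ref{main}, quasi-functoriality is the exact boundary between uniform interpolation and undecidable interpolant existence. Three questions remain open.

First, we used preservation of inverse images to lift a whole walk from one level to the next. The monotone neighbourhood functor lacks this property. Its own logic has uniform interpolation \cite{MSV}, but we do not know whether the dichotomy extends to all functors that preserve finite sets.

Second, our reduction needs unboundedly many forks, so it does not apply to the $\mu$-calculus with nominals, where a formula can name only finitely many states.

Third, it does not settle whether one can decide that a given formula has a \emph{uniform} interpolant.

\end{document}
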